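\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\prob}{\mathrm{Pr}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{Fixation of Critical Zero-Temperature Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $\U$-Ising and $\U$-voter dynamics are monotonic spin systems built from an update family $\U$ of bootstrap percolation.
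Morris conjectured that for every critical family they erase a sufficiently sparse random set of minority spins, as the zero-temperature Ising model does.
We disprove the conjecture for the $\U$-Ising dynamics, and determine for which sets of stable directions in the plane it can fail.
Both dynamics fixate whenever a critical family has at least four stable directions, and every critical triple of directions admits a counterexample.
\end{abstract}

\section{Introduction}

In bootstrap percolation, a site of a lattice turns from state $0$ to state $1$ as soon as one of finitely many prescribed patterns around it is filled with $1$-states.
Bollob\'as, Smith and Uzzell \cite{BoSmUz15} divided the planar families of patterns into three classes according to their \emph{stable directions}, those in which a half-plane of $1$-states cannot advance.
In the middle class, that of \emph{critical} families, finite islands remain finite, but an arbitrarily sparse random set grows to fill the plane.

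In this article, both states spread by the same patterns and at random times.
The best known example is the Glauber dynamics of the Ising model at zero temperature.
Fontes, Schonmann and Sidoravicius \cite{FoScSi02} proved that it erases a sparse random set of $1$-states: small islands vanish before the large ones can absorb them.
Morris \cite{Mo17} defined two generalizations of this model for an arbitrary family $\U$, the \emph{$\U$-Ising} and \emph{$\U$-voter dynamics}, and conjectured that both have the same property whenever $\U$ is critical.
The best result on these conjectures that we know of is due to Blanquicett \cite{Bl21}, who verified them for a class of planar families whose islands are eroded in polynomial time.
For a general family, one can only guarantee erosion in exponential time.

We show that the conjecture for the $\U$-Ising dynamics is false, and that the obstruction is geometric.
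If a planar critical family has at least four stable directions, then both conjectures hold for it, with no assumption on erosion times.
The only other possibility is three stable directions.
For every such triple we construct a family whose Ising dynamics maintains a fixed positive density of $1$-states, however small the initial density is.
The voter conjecture for families with exactly three stable directions remains open.

Our approach has parallels in the work of G\'acs and T\"orm\"a \cite{GaTo18} on stable multi-level eroders.
They prove stability by enclosing the nonzero states in polygons that are merged when they meet, and showing, level by level, that the size of the polygons is paid for by a proportional number of errors.
They prove instability by letting randomly placed patches extend the border of an island before it is eroded.
Both ideas have counterparts here, although we use none of their theorems.
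In the first half of our proof, the levels are infinitely many time scales, so the losses must be summable.
With four directions they are, because two merging polygons usually overlap in some direction and part of their size is wasted.
In the second half, the patches are themselves smaller islands.
Triangles merge without waste, and the freedom in placing a patch makes islands cheaper at each scale, until they grow on their own.

The merging procedure goes back to Aizenman and Lebowitz \cite{AiLe88} and to \cite{BoSmUz15}, and its alternation with erosion to \cite{FoScSi02}.
Lemma~\ref{lem:Tracing} adapts Toom's argument \cite{To80}, in the form given in \cite{BeSi88,Ga95}, to a growing domain.
Long-lived islands also play a role in Chen's study of a contact process with sexual reproduction \cite{Ch92}.

\section{Definitions}

A \emph{configuration} assigns a state $0$ or $1$ to each site of $\Z^2$, and we identify it with its set of $1$-sites.
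An \emph{update family} $\U$ is a finite nonempty family of finite nonempty subsets of $\Z^2 \setminus \{0\}$, called \emph{rules}.
A \emph{radius} of $\U$ is an integer $r$ that bounds the Euclidean norm of every element of every rule.
A rule $X$ is \emph{$b$-unanimous} at a site $x$ if all sites of $x + X$ have state $b$.

In the \emph{$\U$-Ising dynamics}, a site changes its state to $b$ at rate $1$ if some rule is $b$-unanimous at it.
In the \emph{$\U$-voter dynamics}, it does so at a rate equal to the fraction of rules that are $b$-unanimous at it.
We construct both processes from independent Poisson clocks.
Each site has a $0$-clock and a $1$-clock of rate $1$, and each ring is marked with a uniformly random rule.
When the $b$-clock of $x$ rings, $x$ assumes the state $b$ if some rule (Ising), or the marked rule (voter), is $b$-unanimous at $x$.
Larger initial configurations then have larger trajectories.

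Denote by $\sigma_t$ the configuration at time $t$.
Unless stated otherwise, $\sigma_0$ contains each site independently with probability $q$.
The dynamics is \emph{fixating} if for some $q > 0$, almost surely every site has state $0$ from some time on.
In the notation of \cite{Mo17,Bl21}, where our $0$ is the spin $+$, this reads $p_c^{\mathrm{Is}}(\Z^2, \U) < 1$ or $p_c^{\mathrm{vot}}(\Z^2, \U) < 1$.

We will use the Harris inequality \cite{Ha60}: increasing events of independent random bits are positively correlated.

\section{Stable Directions and Fixation}

\begin{definition}
  A unit vector $u$ is a \emph{stable direction} of $\U$ if every rule contains a point $y$ with $\ip{y}{u} \geq 0$.
  The set of stable directions is denoted by $\St$.
  The family $\U$ is \emph{critical} if $\St$ meets every open semicircle, and some semicircle contains only finitely many points of $\St$.
\end{definition}

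The directions that a single rule makes unstable form a (possibly empty) open arc with rational endpoints, where a direction is called rational if it is parallel to an integer vector.
Thus $\St$ is a finite union of rational points and closed arcs with rational endpoints.
The components of the complement of a set of directions are its \emph{gaps}.
If $\U$ is critical, all gaps of $\St$ are shorter than $\pi$, and so $|\St| \geq 3$.

\begin{example}
  The family of all pairs of nearest neighbors gives the zero-temperature Ising model, up to the choice of rates, and has four stable directions.
  More generally, every critical family that is invariant under $x \mapsto -x$ has at least four.
\end{example}

\begin{example}
  \label{ex:Triangle}
  Let $f_1(x,y) = -x$, $f_2(x,y) = -y$ and $f_3(x,y) = x + y$, and let $u_i$ be the direction of the gradient of $f_i$.
  Let $\U_n$ consist of all sets $X \subset [-2n, 2n]^2 \setminus \{0\}$ that contain, for each $i$, a point with $f_i \geq 0$.
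  The directions $u_i$ are stable by definition.
  If $u \neq u_i$, there is a point $z \in \{-1,0,1\}^2$ with $f_i(z) \geq 0$ and $\ip{z}{u} < 0$, so no other direction is stable.
  Hence $\U_n$ is critical, with three stable directions.
\end{example}

\begin{theorem}
  \label{thm:Main}
  Let $\St$ be the stable set of a critical family.
  The Ising dynamics of every update family with stable set $\St$ is fixating if and only if $|\St| \geq 4$.
  More precisely:
  \begin{itemize}
  \item[a)] Let $|\St| \geq 4$, let $\U$ have stable set $\St$, and let $A > 0$.
    For all small enough $q$, both the $\U$-Ising and the $\U$-voter dynamics satisfy
    \[ \prob[\exists s \geq t : 0 \in \sigma_s] \leq t^{-A} \qquad \text{for all } t \geq 1. \]
  \item[b)] Let $|\St| = 3$.
    There exist a family $\U$ with stable set $\St$ and a constant $\rho > 0$ such that for every $q > 0$, the $\U$-Ising dynamics satisfies
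    \[ \liminf_{t \to \infty} \prob[0 \in \sigma_t] \geq \rho. \]
  \end{itemize}
\end{theorem}

Figure~\ref{fig:Merging} shows the difference between the two cases.
We prove part (a) in the next two sections, and part (b) in Section~\ref{sec:Necessary}.

\begin{figure}[ht]
  \begin{center}
    \begin{tikzpicture}
      \draw [fill=black!20] (0,0) -- (2,0) -- (0,2) -- cycle;
      \draw [fill=black!40] (1.2,0.8) -- (1.8,0.8) -- (1.2,1.4) -- cycle;
      \draw [dashed] (2,0) -- (2.6,0) -- (0,2.6) -- (0,2);
      \begin{scope}[xshift=5cm]
        \draw [fill=black!20] (0,0) rectangle (2,2);
        \draw [fill=black!40] (2,0.7) rectangle (2.6,1.3);
        \draw [dashed] (2,0) -- (2.6,0) -- (2.6,2) -- (2,2);
      \end{scope}
    \end{tikzpicture}
  \end{center}
  \caption{An island absorbs a smaller one. The perimeters of triangles add up wherever the contact occurs. Rectangles lose part of their total perimeter unless they meet near their corners.}
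  \label{fig:Merging}
\end{figure}

\section{Droplets: Merging and Erosion}
\label{sec:Droplets}

In this section and the next, we fix a critical family $\U$ with $|\St| \geq 4$ and radius $r$, and either one of the two dynamics.
The letters $c$ and $C$ denote positive constants that depend only on $\U$.

Choose a finite set $\V \subset \St$ of rational directions as follows.
It contains the isolated points of $\St$ and the endpoints of its arcs.
It also contains at least two interior points of each arc, and so many that the following holds: all gaps of $\V$ are shorter than $\pi$, and this remains true after deleting any one point that is not isolated in $\St$.
Then $|\V| \geq 4$.

Call $u \in \V$ \emph{erodible} if $-u$ is not in the interior of $\St$.
There are two erodible directions that are not parallel.
Indeed, if $\St$ is finite, all of $\V$ is erodible.
Otherwise the interior of $\St$ lies in an open semicircle by criticality, so the points of $\V$ in that interior are erodible.

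For a finite nonempty $Y \subset \Z^2$, denote $h_Y(u) = \max_{x \in Y} \ip{x}{u}$.
The sites that attain the maximum form the \emph{$u$-side} of $Y$.
The \emph{hull} of $Y$ is the finite set
\[ [Y] = \{ x \in \Z^2 \;|\; \ip{x}{u} \leq h_Y(u) \text{ for all } u \in \V \}, \]
and sets of this form are called \emph{droplets}.
Fix numbers $\alpha_u \geq 1$ with $\sum_{u \in \V} \alpha_u u = 0$, and define the \emph{size} of $Y$ as
\[ \Phi(Y) = \sum_{u \in \V} \alpha_u h_Y(u). \]
The size is translation invariant, comparable to the diameter, and satisfies $\Phi([Y]) = \Phi(Y)$ and $\Phi(Y + Y') = \Phi(Y) + \Phi(Y')$.

\begin{lemma}
  \label{lem:Confinement}
  A configuration contained in a union of droplets whose pairwise distances exceed $2r$ stays in that union, and evolves in each droplet as if the others were empty.
\end{lemma}

\begin{proof}
  The sites within distance $r$ of a given site $x$ meet at most one of the droplets, say $D$.
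  If $x \notin D$, then $\ip{x}{u} > h_D(u)$ for some $u \in \V$.
  Since $u$ is stable, no set $x + X$ with $X \in \U$ is contained in $D$.
\end{proof}

\begin{definition}
  A finite set is \emph{$\ell$-blunt} if its $u$-side has at least $\ell$ sites for every erodible $u$.
\end{definition}

If $D$ and $D'$ are $\ell$-blunt, then so are $[D \cup D']$ and $[D + Y]$ for any $Y$.
For each $u \in \V$, let $v_u$ be a nonzero integer vector orthogonal to $u$, and denote
\[ K_\ell = \{-\ell, \ldots, \ell\}^2 + \sum_{u \in \V} \{0, v_u, \ldots, \ell v_u\}. \]
This set is $\ell$-blunt, and $\Phi(K_\ell) \leq C \ell$.
The next lemma is the only place where we need a fourth direction.

\begin{lemma}
  \label{lem:Blunt}
  There exists $c_1 > 0$ with the following property.
  Let $D$ be an $\ell$-blunt droplet with $\ell \geq 2$, let $z \in D$, and let $0 \leq k < c_1 \ell$.
  Then the set
  \[ I = \{ u \in \V \;|\; h_D(u) - \ip{z}{u} \leq k \} \]
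  contains no two opposite directions, and omits at least two directions of $\V$.
\end{lemma}

\begin{proof}
  We may assume $z = 0$.
  If $I$ contains opposite directions, then $D$ lies in a strip of width $2k$.
  One of its erodible sides is not parallel to the strip, so $\ell - 1 \leq C k$.

  Suppose then that $I \supset \V \setminus \{u_0\}$.
  If all gaps of $\V \setminus \{u_0\}$ are shorter than $\pi$, then $D$ has diameter at most $Ck$, and again $\ell - 1 \leq Ck$.
  Otherwise $u_0$ is isolated in $\St$, and the rest of $\St$ lies in a closed arc of length at most $\pi$ with endpoints $u', u'' \in \V$.
  As $|\V| \geq 4$, some $u \in \V$ is in the interior of this arc.
  The direction $-u$ is outside the arc, so $u$ is erodible.
  A site $x$ of the $u$-side of $D$ satisfies $0 \leq \ip{x}{u} \leq k$, $\ip{x}{u'} \leq k$ and $\ip{x}{u''} \leq k$.
  Since $u'$ and $u''$ lie strictly on opposite sides of the line spanned by $u$, this gives $|x| \leq Ck$, and once more $\ell - 1 \leq Ck$.
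  All three cases are impossible if $c_1$ is small enough.
\end{proof}

We can now bound the number of ways in which two blunt droplets can merge, with each way discounted by the size that it wastes.

\begin{lemma}
  \label{lem:Merging}
  Let $D$ and $D'$ be $\ell$-blunt droplets with $\ell \geq 2$, and let $\lambda \geq 1$.
  Then
  \[
    \sum_v e^{\lambda (\Phi(D \cup (D' + v)) - \Phi(D) - \Phi(D'))} \leq C e^{C \lambda} \left( 1 + |D| \, |D'| \, e^{-c_1 \lambda \ell} \right),
  \]
  where the sum is over those $v \in \Z^2$ for which $D' + v$ is within distance $2r$ of $D$.
\end{lemma}

\begin{proof}
  Write $v = z - z' + y$ with $z \in D$, $z' \in D'$ and $|y| \leq 2r$.
  Denote $a_u = h_D(u) - \ip{z}{u}$ and $a'_u = h_{D'}(u) - \ip{z'}{u}$, and let $k = \lceil \max_{u \in \V} \min(a_u, a'_u) \rceil$.
  The numbers $a_u$ and $a'_u$ are nonnegative, so
  \[
    \Phi(D \cup (D' + v)) \leq \sum_{u \in \V} \alpha_u \big( \max(a_u, a'_u) + 2r \big) \leq \Phi(D) + \Phi(D') - k + C.
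  \]
  The pairs $(z, z')$ with $k \geq c_1 \ell$ thus contribute at most $C e^{C\lambda} |D| |D'| e^{-c_1 \lambda \ell}$.

  Suppose $k < c_1 \ell$.
  The sets $\{u \;|\; a_u \leq k\}$ and $\{u \;|\; a'_u \leq k\}$ cover $\V$.
  By Lemma~\ref{lem:Blunt}, each omits two directions, so each contains two directions, and these are not parallel.
  Hence $z$ is within distance $Ck$ of the crossing point of two of the supporting lines of $D$, and likewise for $z'$ and $D'$.
  There are at most $C(k+1)^4$ such pairs, and $\sum_k (k+1)^4 e^{-\lambda k} \leq C$.
\end{proof}

The \emph{$\ell$-core} of a droplet is obtained by repeatedly deleting an erodible side with fewer than $\ell$ sites, choosing the first such side in a fixed order of $\V$.
It is either empty or an $\ell$-blunt droplet.

\begin{lemma}
  \label{lem:Erosion}
  There exists $B \geq 1$ such that the following holds for all large $\ell$.
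  Let $D$ be a droplet with $\Phi(D) \leq \ell^2$, and let $t = \lceil e^{B \ell} \rceil$.
  There is an event of probability at least $1 - e^{-\sqrt{t}}$, determined by the clocks of $D$ during $[0,t]$, on which every configuration contained in $D$ at time $0$ is contained in the $2\ell$-core of $D$ at time $t$.
\end{lemma}

\begin{proof}
  Let $u$ be erodible.
  Then $-u$ is a limit of unstable directions, which we may assume to approach from one side and to be made unstable by the same rule $X$.
  So for a suitable unit vector $u^\perp$ orthogonal to $u$, each $y \in X$ satisfies either $\ip{y}{u} > 0$, or $\ip{y}{u} = 0$ and $\ip{y}{u^\perp} > 0$.

  Suppose that the configuration is contained in a droplet whose $u$-side is $\{x_1, \ldots, x_n\}$, listed by decreasing $\ip{\cdot}{u^\perp}$, with $n < 2 \ell$.
  For each $j \leq n$, require that during the $j$'th unit of time the $0$-clock of $x_j$ rings with mark $X$, and the $1$-clocks of the sites $x_i$ with $j - r \leq i \leq j$ are silent.
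  This has probability at least $\delta^{2 \ell}$ for a constant $\delta > 0$.

  We claim that $x_1, \ldots, x_j$ then have state $0$ at time $j$.
  Assume this for $j - 1$.
  Since $u$ is stable, a site $x_i$ can turn to $1$ only if some $x_{i'}$ with $|i - i'| \leq r$ has state $1$.
  Thus none of the sites $x_i$ with $i < j - r$ can be the first of $x_1, \ldots, x_{j-1}$ to turn to $1$ in the $j$'th unit of time, and the others have silent $1$-clocks.
  The set $x_j + X$ consists of these sites and of sites outside the droplet, so $x_j$ turns to $0$ and stays there until time $j$.
  This proves the claim.
  By Lemma~\ref{lem:Confinement}, the side then stays empty forever.

  The core is reached after at most $|D| \leq C \ell^4$ deletions.
  We can allot to each deletion $c t / \ell^5$ independent attempts.
  The probability that some deletion fails is at most $C \ell^4 \exp(-c \delta^{2\ell} t / \ell^5)$, which is below $e^{-\sqrt{t}}$ for large $\ell$ if $B > 4 \log(1/\delta)$.
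\end{proof}

\section{Four Directions are Sufficient}
\label{sec:Sufficient}

In this section, we prove part (a) of Theorem~\ref{thm:Main}.
We divide time into stages, and cover the $1$-states at the start of each stage by a random list of blunt droplets.
Droplets of moderate size are merged, and the smallest ones are eroded, which makes them blunter.
Very large droplets are not merged; we only enlarge them by the distance that information can travel during the stage.
The goal is to keep the probability of a droplet exponentially small in its size, at a rate that does not degenerate.

\begin{definition}
  A \emph{weight} is a nonnegative translation invariant function $w$ on droplets.
  Its \emph{norm} is $\|w\|_\lambda = \sum_D w(D) e^{\lambda \Phi(D)}$, where $D$ runs over the translation classes of droplets.
  A random finite list of droplets, possibly with repetitions, is \emph{dominated} by $w$ if for all droplets $D_1, \ldots, D_n$, the expected number of $n$-tuples of distinct entries of the list that are equal to $D_1, \ldots, D_n$ is at most $\prod_i w(D_i)$.
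\end{definition}

Let $\lambda_0 \geq 2 + 20B/c_1$.
Choose an integer $\ell_0$ that is large in terms of $\lambda_0$, and define
\[
  \ell_k = 2^k \ell_0, \qquad t_k = \lceil e^{B \ell_k} \rceil, \qquad m_k = t_k^2, \qquad \lambda_{k+1} = \lambda_k - \ell_k^{-1/2}.
\]
Then $\lambda_k \geq \lambda_0 - 1$ for all $k$.
The stages follow one another from time $0$, and stage $k$ has duration $t_k$.
In stage $k$, a droplet is \emph{large} if $\Phi(D) > m_k^2$, \emph{tiny} if $\Phi(D) \leq \ell_k^2$, and \emph{medium} otherwise.
If neither $D$ nor $D'$ is large, then $|D| |D'| \leq C m_k^8 \leq e^{20 B \ell_k}$.
So for $\ell_k$-blunt droplets that are not large and for $\lambda = \lambda_k$, the sum in Lemma~\ref{lem:Merging} is at most a number $\Gamma \geq 1$ that depends on $\lambda_0$ but not on $k$ or $\ell_0$.

We first delete the $1$-states of $\sigma_0$ outside a finite box.
All bounds below are uniform in the box.

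\begin{lemma}
  \label{lem:Stages}
  If $q$ is small enough, the following holds for every $k \geq 0$.
  The configuration at the start of stage $k$ is covered by a finite list $\D_k$ of $\ell_k$-blunt droplets, determined by the history up to that time.
  The list is dominated by a weight $w_k$ that is supported on $\ell_k$-blunt droplets and satisfies $\|w_k\|_{\lambda_k} \leq 1/(4 \Gamma)$.
  Moreover, the probability that the origin has state $1$ at some time in stage $k$ is at most $e^{-c \lambda_0 \ell_k}$.
\end{lemma}

\begin{proof}
  Let $\D_0$ consist of the droplets $x + [K_{\ell_0}]$ for $x \in \sigma_0$, and give them weight $q$.
  The norm is small enough if $q$ is.
  Suppose now that $\D_k$ and $w_k$ have been constructed, and write $\ell$, $t$ and $m$ for $\ell_k$, $t_k$ and $m_k$.

  \emph{Merging.}
  As long as the list has two entries $D$ and $D'$ within distance $2r$ of each other, neither of them large, replace them by $[D \cup D']$.
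  Denote the final list by $\D^*$.
  Define $w^{(1)} = w_k$, and for $n \geq 2$,
  \[
    w^{(n)}(D) = \sum_{i=1}^{n-1} \; \sum_{D', D''} w^{(i)}(D') \, w^{(n-i)}(D''),
  \]
  where the inner sum is over the pairs of droplets that are not large, are within distance $2r$, and satisfy $[D' \cup D''] = D$.
  Each entry of $\D^*$ is the root of a binary tree of mergers, and distinct entries of $\D^*$ have disjoint sets of entries of $\D_k$ as their leaves.
  Summing over the possible trees, we see that $\D^*$ is dominated by $w^* = \sum_n w^{(n)}$.
  This weight is supported on $\ell$-blunt droplets, and by the choice of $\Gamma$,
  \[
    \|w^{(n)}\|_{\lambda_k} \leq \Gamma \sum_{i=1}^{n-1} \|w^{(i)}\|_{\lambda_k} \|w^{(n-i)}\|_{\lambda_k}.
  \]
  Denoting the Catalan numbers by $\mathrm{Cat}_n$, we obtain
  \begin{equation}
    \label{eq:Catalan}
    \|w^*\|_{\lambda_k} \leq \sum_{n \geq 1} \mathrm{Cat}_{n-1} \Gamma^{n-1} (4 \Gamma)^{-n} = \frac{1}{2 \Gamma}.
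  \end{equation}

  \emph{Evolution.}
  Partition $\Z^2$ into squares of side $m$.
  Call a square \emph{fast} if there are sites $x_1, \ldots, x_m$, with $|x_{i+1} - x_i| \leq r$ and $x_m$ in the square, whose clocks ring in this order during the stage.
  This has probability at most $m^2 (Ct)^m / m! \leq t^{-m/2}$.
  The event depends only on the clocks within distance $rm$ of the square, so any $n$ given squares are all fast with probability at most $t^{-cmn}$.

  Let $\sigma'$ be the trajectory obtained by deleting, at the start of the stage, all $1$-states outside the tiny and medium entries of $\D^*$.
  By Lemma~\ref{lem:Confinement}, it stays within these entries and evolves separately in each.
  A difference between $\sigma$ and $\sigma'$ can be traced back, along a chain of rings, to a large entry.
  Thus throughout the stage, every $1$-site of $\sigma$ is a $1$-site of $\sigma'$, or lies within distance $rm$ of a large entry, or lies in a fast square.

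  Say that a tiny entry \emph{fails} if the event of Lemma~\ref{lem:Erosion} does not occur for it in this stage.
  The tiny entries are disjoint, so given the past, they fail independently.
  By the Cauchy--Schwarz inequality, the conditional probability that $n'$ given tiny entries fail and $n$ given squares are fast is at most
  \begin{equation}
    \label{eq:Joint}
    e^{-n' \sqrt{t}/2} \, t^{-cmn}.
  \end{equation}

  \emph{The new list.}
  We form $\D_{k+1}$ as follows.
  \begin{enumerate}
  \item A tiny entry that does not fail is replaced by its $2\ell$-core, or dropped if the core is empty.
    A medium entry $D$ is replaced by $[D + K_{2\ell}]$, and a large entry $D$ by $[D + K_{rm}]$.
  \item A tiny entry $D$ that fails is replaced by $[D + K_{2\ell}]$.
  \item For each fast square that meets $[\sigma_0]$, we add a translate of $[K_m]$ that contains it.
  \end{enumerate}
  These droplets are $2\ell$-blunt.
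  They cover the configuration at the end of the stage, since it never leaves $[\sigma_0]$.
  By~\eqref{eq:Joint}, the list is dominated by the sum $w_{k+1}$ of three weights: the image of $w^*$ under the first replacement, the image under the second replacement of $e^{-\sqrt{t}/2} w^*$ restricted to tiny droplets, and the weight $t^{-cm}$ on the translates of $[K_m]$.

  The first replacement increases $\Phi(D)$ by at most $C \Phi(D) / \ell$.
  As $\Phi(D) \geq c \ell$, the term of $D$ in the norm is multiplied by at most
  \[
    \exp \left( (C \lambda_0 / \ell - \ell^{-1/2}) \Phi(D) \right) \leq e^{-c \sqrt{\ell}} \leq 1/8
  \]
  when we pass from $\lambda_k$ to $\lambda_{k+1}$.
  For the second weight, the factor is at most $e^{C \lambda_0 \ell - \sqrt{t}/2} \leq 1/8$.
  The third weight has norm at most $t^{-cm} e^{C \lambda_0 m} \leq 1/(8\Gamma)$.
  All three bounds hold because $\ell_0$ is large.
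  Together with~\eqref{eq:Catalan}, they give $\|w_{k+1}\|_{\lambda_{k+1}} \leq 1/(4\Gamma)$.

  Finally, suppose that the origin has state $1$ at some time in the stage.
  Then it is in a fast square, in a tiny or medium entry of $\D^*$, or within distance $rm$ of a large entry.
  For a given translation class $D$, at most $C \Phi(D)^2$ translates qualify.
  The probability is therefore at most $t^{-cm} + C \sum_D \Phi(D)^2 w^*(D)$.
  By~\eqref{eq:Catalan} and $\Phi(D) \geq c \ell$, this is at most $e^{-c \lambda_0 \ell}$.
\end{proof}

The history of the origin up to a finite time almost surely depends on finitely many initial states.
Hence the last bound of Lemma~\ref{lem:Stages} remains valid without the finite box.
Stage $k$ ends before time $e^{2 B \ell_k}$, so for $t \geq 1$ in stage $k$ and large enough $\lambda_0$ we have
\[
  \prob[\exists s \geq t : 0 \in \sigma_s] \leq \sum_{i \geq k} e^{-c \lambda_0 \ell_i} \leq e^{-2AB\ell_k} \leq t^{-A}.
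\]
This proves part (a) of Theorem~\ref{thm:Main}.

\section{Four Directions are Necessary}
\label{sec:Necessary}

In this section, we prove part (b) of Theorem~\ref{thm:Main}.
We first compare the Ising dynamics of the family $\U_n$ of Example~\ref{ex:Triangle} with a noisy cellular automaton.
In that automaton, a triangle of side $\ell$ can live for time $e^{\ell}$.
We then build large triangles row by row, starting each row inside a smaller triangle.
Since there are exponentially many places for the smaller triangle, the cost per row decreases by a constant each time we exponentiate the scale.

It suffices to treat the directions of Example~\ref{ex:Triangle}.
Indeed, any critical triple is spanned by integer vectors $v_1, v_2, v_3$ that sum to zero.
There is an invertible integer matrix $M$ such that $M^T v_i$ is a positive multiple of $u_i$ for each $i$.
The family $\{MX \;|\; X \in \U_n\}$ has the given triple as its stable set, and its dynamics on $M \Z^2$ is a copy of that of $\U_n$.

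Denote $T_j = \{(x,y) \in \Z^2 \;|\; x, y \geq 0, \; x + y \leq j\}$ and $R_j = T_j \setminus T_{j-1}$.
A translate of $T_j$ is a \emph{triangle of side $j$}, and $R_j$ is the $j$'th \emph{row}.
For $z = (x,y)$, define three pairs of neighbors:
\begin{gather*}
  P_1(z) = \{(x-1, y), (x-1, y+1)\}, \qquad P_2(z) = \{(x, y-1), (x+1, y-1)\}, \\
  P_3(z) = \{(x+1, y), (x, y+1)\}.
\end{gather*}
On $P_i(z)$ we have $f_i = f_i(z) + 1$.
For $i' \neq i$, the function $f_{i'}$ takes the values $f_{i'}(z)$ and $f_{i'}(z) - 1$ on $P_i(z)$.

\begin{definition}
  Let each site of $\Z^2$ be a \emph{seed} with probability $p$, and each point $(z,t)$ with $z \in \Z^2$ and $t \in \{1, 2, \ldots\}$ an \emph{error} with probability $\epsilon$, all independently.
  Let $\eta_0$ be the set of seeds.
  For $t \geq 1$, let $z \in \eta_t$ if and only if $(z,t)$ is not an error, and either $z \in \eta_{t-1}$ or $P_i(z) \subset \eta_{t-1}$ for some $i$.
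\end{definition}

For a triangle $T$, denote by $\eta^T$ the same process started from the seeds in $T$ only.
It stays in $T$, so it depends only on the seeds and errors in $T$.
The sites that belong to a process at a given time are \emph{occupied}, and the others are \emph{vacant}.

\begin{proposition}
  \label{prop:Automaton}
  There exists $\epsilon_0 > 0$ such that $\liminf_{t \to \infty} \prob[0 \in \eta_t] \geq 1/2$ for all $\epsilon \leq \epsilon_0$ and $p > 0$.
\end{proposition}

\begin{proof}[Proof of part (b) of Theorem~\ref{thm:Main}, assuming Proposition~\ref{prop:Automaton}]
  Consider the Ising dynamics of $\U_n$, and assign to each $z \in \Z^2$ the cell $nz + T_n$.
  The three sides of a cell without their endpoints are its \emph{edges}, and we number the sites of each edge from $1$ to $n-1$.
  All edges are disjoint.

  Declare $z$ a seed if each of its edges has an even-numbered site that is in $\sigma_0$ and whose $0$-clock is silent during $[0,1]$.
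  Declare $(z,t)$ an error unless each edge of $z$ has a site, numbered with the parity of $t$, whose $1$-clock rings during $(t-1,t)$ and whose $0$-clock is silent during $(t-1,t+1]$.
  These events are independent.
  We can fix $n$ so large that $\epsilon \leq \epsilon_0$, and then $p > 0$ for every $q > 0$.

  We claim that if $z \in \eta_t$, then each edge of $z$ has a site that is in state $1$ throughout $[t, t+1]$.
  This holds for $t = 0$.
  Let $t \geq 1$, and let $x$ be a site in the cell of $z$.
  For each $i$, the set $\eta_{t-1}$ contains $z$ or a neighbor $z'$ of $z$ with $f_i(z') \geq f_i(z)$.
  By induction, there is a site $y_i$ with $\|y_i - x\|_\infty \leq 2n$ and $f_i(y_i) \geq f_i(x)$ that has state $1$ throughout $[t-1,t]$.
  If $x$ has state $0$ when its $1$-clock rings in this interval, then $\{y_1, y_2, y_3\} - x$ is a $1$-unanimous rule, and $x$ turns to $1$.
  Since $(z,t)$ is not an error, the claim follows.

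  By translation invariance, $\prob[0 \in \sigma_s] \geq \prob[0 \in \eta_{\lfloor s \rfloor}] / (3n)$, and we can take $\rho = 1/(6n)$.
\end{proof}

The rest of this section is devoted to Proposition~\ref{prop:Automaton}.
We use the maximum distance on the space-time $\Z^3$, and call a set connected if it is connected by steps of length $1$.
Fix the constants $\kappa = 250$ and $\gamma = 1/(4 \kappa)$.

\begin{definition}
  A finite nonempty connected set $W \subset \Z^3$ is \emph{$\beta$-dense} if it contains at least $\beta |W|$ errors, and \emph{dense} if it is $1/20$-dense.
  A point is \emph{exposed} if it is within distance $\kappa |W|$ of some dense set $W$.
\end{definition}

\begin{lemma}
  \label{lem:Exposed}
  There is an absolute constant $0 < \beta \leq 1/20$ with the following property.
  If $I$ is an interval of $m$ integers and at least $\gamma m$ points of $\{z\} \times I$ are exposed, then $\{z\} \times I$ is contained in a $\beta$-dense set.
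\end{lemma}

\begin{proof}
  For each exposed point of $\{z\} \times I$, choose a dense set that exposes it.
  Go through these sets in decreasing order of size, and keep a set if it is disjoint from those already kept.
  Every exposed point is within distance $(\kappa + 1)|W|$ of some kept set $W$, and each $W$ accounts for at most $(2 \kappa + 3) |W|$ points.
  So the total size $\Sigma$ of the kept sets is at least $\gamma m / (2 \kappa + 3)$.
  Join each kept set to $\{z\} \times I$ by a shortest path.
  The result is a connected set with at most $m + (\kappa + 1) \Sigma$ points and at least $\Sigma / 20$ errors.
\end{proof}

A given point lies in at most $26^{2k}$ connected sets of size $k$, and each of them is $\beta$-dense with probability at most $2^k \epsilon^{\beta k}$.
We can thus fix $\epsilon_0 > 0$ such that for all $\epsilon \leq \epsilon_0$, all $v \in \Z^3$ and all real $k \geq 1$,
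\begin{equation}
  \label{eq:Peierls}
  \prob[v \text{ lies in a $\beta$-dense set of size at least } k] \leq e^{-100 k}.
\end{equation}

We next trace vacant sites back to errors.
Let $\zeta$ be $\eta$ or $\eta^T$, and let $\emptyset = \Omega_{-1} \subset \Omega_0 \subset \Omega_1 \subset \cdots$ be finite subsets of $\Z^2$.
A \emph{hole} is a point $(z,t)$ with $z \in \Omega_t \setminus \zeta_t$.
It is \emph{fresh} if it is an error or $z \notin \Omega_{t-1}$.
If the hole $(z,t)$ is not fresh, we \emph{link} it to all holes $(y, t-1)$ with $y \in \{z\} \cup P_1(z) \cup P_2(z) \cup P_3(z)$.
By the rule of the automaton, these include $(z, t-1)$, and at least one hole in each pair $P_i(z)$ that is contained in $\Omega_{t-1}$.

A \emph{$t$-cluster} is a component of the graph of links on the holes with time at most $t$.
A \emph{triple} at time $t$ consists of three holes $(z_i, t)$ of one $t$-cluster, not necessarily distinct.
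Its \emph{span} is $f_1(z_1) + f_2(z_2) + f_3(z_3)$.
It is \emph{blocked} if its holes are not fresh and $P_i(z_i) \not\subset \Omega_{t-1}$ for each $i$.

\begin{lemma}
  \label{lem:Tracing}
  Suppose that no triple before time $t$ is blocked.
  Then every triple at time $t$ with span $s \geq 0$ is contained in a connected set $W$ that has at least $\max(|W|/11, s/4)$ fresh holes.
\end{lemma}

\begin{proof}
  We prove the following by induction on $t$, for spans $s$ of either sign.
  The triple lies in a connected subgraph of its $t$-cluster that has $e$ fresh holes and at most $11(e-1) - 3s$ links, or three more links if the triple is blocked.
  This implies the lemma.

  If one of the three holes is fresh, it is alone in its $t$-cluster.
  Then $s = 0$ since $f_1 + f_2 + f_3 = 0$, and the claim holds with $e = 1$.
  Otherwise, choose for each $i$ a hole $(y_i, t-1)$ linked to $(z_i, t)$, taking $y_i \in P_i(z_i)$ if $P_i(z_i) \subset \Omega_{t-1}$ and $y_i = z_i$ if not.
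  Then $\sum_i f_i(y_i) \geq s$, and the sum is at least $s + 1$ if the triple is not blocked.

  A \emph{fork} is a pair of links from a hole at time $t$ to two holes at time $t - 1$, its ends.
  The $(t-1)$-clusters inside our $t$-cluster are connected to each other by forks.
  Take a minimal tree of $m$ such clusters and $m - 1$ forks that contains the clusters of the three holes $(y_i, t-1)$.
  We assign a triple to each cluster $K$ of the tree.
  Its $i$'th hole is $(y_i, t-1)$ if this lies in $K$, and otherwise the end in $K$ of the fork that leads toward $(y_i, t-1)$.
  By minimality, both ends of every fork occur in these triples.

  For each $i$, every fork supplies the $i$'th hole of exactly one cluster, and the value of $f_i$ at that hole is at least its value at the top of the fork minus one.
  So the spans of the $m$ triples add up to at least $\sum_i f_i(y_i) - 3(m-1)$.
  Apply the induction hypothesis to these triples, and join the resulting disjoint subgraphs by the forks and by the three links to the holes $(z_i, t)$.
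  The union is connected.
  If it has $e$ fresh holes, its number of links is at most
  \[
    11(e - m) - 3 \Big( \sum_i f_i(y_i) - 3(m-1) \Big) + 2(m-1) + 3 = 11(e-1) - 3 \sum_i f_i(y_i) + 3,
  \]
  as required.
\end{proof}

The following deterministic lemma says that a triangle can be enlarged by a whole row, provided that a short piece of the row is occupied at a suitable moment.

\begin{lemma}
  \label{lem:Growth}
  Let $\kappa \leq a \leq L \leq \infty$ with $a$ finite, let $\theta \leq \infty$, and denote $j(t) = \min(L, \max(a, \lfloor t^{1/3} \rfloor))$.
  Let $\zeta = \eta^{T_L}$ if $L$ is finite, and $\zeta = \eta$ otherwise.
  Suppose that the following hold.
  \begin{enumerate}
  \item Every site of $T_a$ is a seed.
  \item For $t \leq \theta$, no dense set of size at least $j(t)/10$ meets $T_{j(t)} \times \{t\}$.
  \item For each finite $j$ with $a < j \leq L$, there is a time $s_j \in [j^3, j^3 + j]$ at which some $\kappa$ consecutive sites of $R_j$ are occupied, and one of them is not exposed.
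  \end{enumerate}
  If $L$ is finite, then every vacant point of $T_L \times [2L^3, \theta]$ lies in a dense set.
  If $L = \theta = \infty$, then for each site $z \in \N^2$ and all large $t$, the point $(z,t)$ is occupied or lies in a dense set.
\end{lemma}

\begin{proof}
  Let $\Omega_0 = T_a$.
  At time $s_j$, add to the domain the $\kappa$ occupied sites of $R_j$.
  Then extend this segment by a single site every $50$ steps until the row is complete, which happens before time $(j+1)^3$.
  A fresh hole that is not an error must be one of these single additions, and they are at least $50$ steps apart.
  A connected set $W$ contains at most $|W|/50 + 1$ of them.
  Therefore a set $W$ given by Lemma~\ref{lem:Tracing} is dense if $|W| \geq 50$, and also if it contains no single addition.

  We claim that no triple is blocked up to time $\theta$.
  Otherwise consider a blocked triple $(z_1, z_2, z_3)$ at the earliest time $t$, and let $W$ be given by Lemma~\ref{lem:Tracing}.
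  Write $\Omega_{t-1} = T_i \cup R$, where $R$ is a proper and possibly empty segment of $R_{i+1}$, so that $i \geq j(t) - 1$.
  Since the triple is blocked, we have $f_3(z_3) \geq i$.
  The site $z_1$ is on the line $x = 0$ or is the left end of $R$, and $z_2$ is on the line $y = 0$ or is the right end of $R$.

  If both $z_1$ and $z_2$ are on these lines, the span is at least $i$.
  Then $|W| \geq i/4 \geq \max(50, j(t)/10)$, which contradicts condition 2.
  In the other case, $R$ is nonempty, one of the two sites is in $R$, and the span is at least $|R| - 2$.
  Then $|W| \geq |R|/5 \geq 50$, so $W$ is dense.
  As $t - s_{i+1} \leq 50 |R|$, every site of $R$ at time $s_{i+1}$ is within distance $50|R| \leq \kappa |W|$ of $W$.
  This contradicts condition 3, and the claim is proved.

  Now apply Lemma~\ref{lem:Tracing} to any hole up to time $\theta$, regarded as a triple of span $0$.
  The hole lies in a dense set or within distance $50$ of a single addition.
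  Both conclusions follow.
\end{proof}

\begin{definition}
  A triangle $T$ of side $\ell$ is \emph{viable} if, in every interval of $\ell$ integer times contained in $[2 \ell^3, e^\ell]$, each site of $T$ is vacant in $\eta^T$ at fewer than $\gamma \ell$ times.
  Denote the probability of this event by $v(\ell)$, and let $\chi(\ell) = -\ell^{-1} \log v(\ell)$.
\end{definition}

Viability is favored by seeds and by the absence of errors, and disjoint triangles are viable independently.
Viable triangles provide the occupied segments that Lemma~\ref{lem:Growth} requires.

\begin{lemma}
  \label{lem:Relay}
  In the setting of Lemma~\ref{lem:Growth}, suppose that a viable triangle of side $\ell$, contained in $T_L$ if $L$ is finite, meets $R_j$ in at least $\kappa$ sites.
  Suppose that $2 \ell^3 \leq j^3 \leq e^\ell - \ell$, and that no $\beta$-dense set of size at least $\ell$ meets $R_j \times \{j^3\}$.
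  Then condition 3 holds for $j$.
\end{lemma}

\begin{proof}
  Choose $\kappa$ consecutive sites in the intersection, and consider the $\ell$ times starting from $j^3$.
  At fewer than $\kappa \gamma \ell = \ell/4$ of them is any of these sites vacant.
  By Lemma~\ref{lem:Exposed}, the first site is exposed at fewer than $\gamma \ell$ of them.
\end{proof}

\begin{lemma}
  \label{lem:Rate}
  For all $\epsilon \leq \epsilon_0$ and $p > 0$, we have $\chi(L) \to 0$ as $L \to \infty$.
\end{lemma}

\begin{proof}
  Let $L$ be large, and denote $\ell = \lceil 4 \log L \rceil$.
  Let $G$ be the event that no $\beta$-dense set of size at least $\ell/10$ meets $T_L \times [0, 2L^3]$, and none of size at least $L/10$ meets $T_L \times [0, e^L]$.
  By~\eqref{eq:Peierls}, we have $\prob[G] \geq 1/2$.
  On $G$, condition 2 of Lemma~\ref{lem:Growth} holds with $\theta = e^L$ and any $a \geq \ell$.
  If the other two conditions hold as well, then every vacant point of $T_L \times [2L^3, e^L]$ is exposed, and $T_L$ is viable by Lemma~\ref{lem:Exposed} and $G$.
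  The choice $a = L$ already shows that $\chi(L)$ is finite for all large $L$.

  Now choose $a = \lceil L^{2/5} \rceil$.
  A triangle $z + T_\ell$ with $z \in R_h$ meets $R_j$ in at least $\kappa$ sites whenever $h + \kappa \leq j \leq h + \ell$.
  So all rows $j$ with $a < j \leq L$ are served by at most $L / (\ell - \kappa)$ values of $h$, each between $a - \ell$ and $L - \ell$.
  For each of these values, there are at least $h / (\ell + 1) \geq e^{\ell/11}$ disjoint triangles $z + T_\ell$ with $z \in R_h$, and all of them lie in $T_L$.
  One of them is viable with probability at least $\frac{1}{2} \min(1, e^{\ell/11} v(\ell))$.
  If this happens for every chosen $h$ and $G$ occurs, then Lemma~\ref{lem:Relay} gives condition 3.
  By the Harris inequality,
  \[
    v(L) \geq \frac{1}{2} \, p^{|T_a|} \left( \frac{1}{2} \min \big( 1, e^{\ell/11} v(\ell) \big) \right)^{L / (\ell - \kappa)}.
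  \]
  Since $|T_a| = O(L^{4/5})$, it follows that for all large $L$,
  \begin{equation}
    \label{eq:Recursion}
    \chi(L) \leq \frac{\ell}{\ell - \kappa} \max \left( 0, \chi(\ell) - \frac{1}{11} \right) + \frac{1}{\ell}.
  \end{equation}

  Iterate the map $L \mapsto \ell$ until the value drops below a fixed large threshold.
  The values at least halve in each step, so the factors $\ell / (\ell - \kappa)$ have a bounded product, and the terms $1/\ell$ have a bounded sum.
  Hence $\bar\chi = \limsup_{L \to \infty} \chi(L)$ is finite.
  Now~\eqref{eq:Recursion} gives $\bar\chi \leq \max(0, \bar\chi - 1/11)$, so $\bar\chi = 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Automaton}]
  Denote $\ell_j = \lceil 4 \log j \rceil$.
  Let $G_j$ be the event that some triangle $z + T_{\ell_j}$ with $z \in R_{j - \ell_j}$ is viable, and that no $\beta$-dense set of size at least $\ell_j / 10$ meets $T_j \times [0, (j+1)^3]$.
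  For large $j$, we can choose $j / (2 \ell_j)$ of these triangles that are disjoint, and $v(\ell_j) = j^{-o(1)}$ by Lemma~\ref{lem:Rate}.
  Together with~\eqref{eq:Peierls}, this gives $\prob[G_j] \geq 1 - j^{-2}$ for all large $j$.

  Fix a large $a$.
  By the Harris inequality, with positive probability every site of $T_a$ is a seed and $G_j$ occurs for all $j \geq a$.
  Then Lemma~\ref{lem:Relay} shows that the conditions of Lemma~\ref{lem:Growth} hold with $L = \theta = \infty$.
  By the ergodicity of spatial translations, almost surely the same event occurs after translation by $(-m, -m)$ for some $m \geq 0$.
  So almost surely, for all large $t$ the point $(0,t)$ is occupied or lies in a dense set.
  By~\eqref{eq:Peierls}, we have $\limsup_{t \to \infty} \prob[0 \notin \eta_t] \leq e^{-100}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:Main}.

\section{Further Results}

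We have characterized the stable sets for which the planar $\U$-Ising conjecture holds.
The notion of criticality extends to higher dimensions: the stable set should meet every open hemisphere, and its intersection with some hemisphere should have empty interior.

\begin{corollary}
  For every $d \geq 2$, there is a critical family on $\Z^d$ whose Ising dynamics is not fixating.
\end{corollary}

\begin{proof}
  Place the rules of $\U_n$ in a coordinate plane, so that the parallel planes evolve independently.
  A direction is stable if and only if its projection to the plane is a nonnegative multiple of one of $u_1, u_2, u_3$.
  These directions form a set with empty interior that meets every open hemisphere.
\end{proof}

Sections~\ref{sec:Droplets} and~\ref{sec:Sufficient} make no use of the symmetry between the two states.
They use three properties: a site turns to $1$ only when some rule is $1$-unanimous, a $0$-ring whose marked rule is $0$-unanimous results in state $0$, and updates have finite range.
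The rates of the clocks affect only the constants.
The same proof therefore gives the following.

\begin{corollary}
  Let $\U$ be a planar critical family with at least four stable directions, and let $0 < \Lambda < \infty$.
  Consider the contact process in which each $1$-state turns to $0$ at rate $1$, and a $0$-state turns to $1$ at rate $\Lambda$ whenever some rule is $1$-unanimous at it.
  This process is fixating.
\end{corollary}

Finally, consider the voter dynamics of a family with three stable directions.
We have not determined whether it is always fixating.
However, the behavior in part (b) of Theorem~\ref{thm:Main} cannot occur for any voter dynamics.

\begin{proposition}
  For every update family $\U$, the $\U$-voter dynamics satisfies $\prob[0 \in \sigma_t] \leq 2q$ for all $t \geq 0$.
\end{proposition}

\begin{proof}
  The dynamics can also be constructed with one clock per site: when the clock of $x$ rings with mark $X$, the site adopts the common state of $x + X$ if there is one.
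  In this construction, disjoint configurations stay disjoint.
  Indeed, if both contain $x$ after the update, then both meet $x + X$, so neither contains all of it, and both contained $x$ already.
  We can couple $k = \lfloor 1/q \rfloor$ initial configurations of density $q$ so that they are pairwise disjoint.
  Hence $\prob[0 \in \sigma_t] \leq 1/k \leq 2q$.
\end{proof}

\end{document}
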